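\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\oo}{\mathfrak o}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\et}{\mathrm{et}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}

\title{The \'etale Brauer--Manin obstruction for conic bundles over elliptic curves of positive rank}
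\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every elliptic curve $E/\Q$ of positive rank and every number field $k$, we construct a conic bundle over $E_k$ with no rational point and with nonempty \'etale Brauer--Manin set. In particular $k$ may be $\Q$ or totally imaginary, whereas earlier constructions needed two real places. The same holds for every elliptic curve over $k$ of rank greater than $[k:\Q]$. We also remove all conditions at odd primes from a theorem of Berg and Nakahara on the set of fibers that have a rational point.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns rational points on conic bundle surfaces $\phi\colon X\to E$, where $E$ is an elliptic curve of positive rank over a number field $k$. We show that such surfaces can violate the Hasse principle for a reason that is invisible to the \'etale Brauer--Manin obstruction and has nothing to do with real places. We then consider the image of $X(k)$ in $E(k)$. Both parts rest on finding places at which the points of $E(k)$ have prescribed reductions.

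\subsection*{Insufficiency of the \'etale Brauer--Manin obstruction}
Poonen \cite{Poo} gave the first varieties with $X(k)=\emptyset$ and $X(\A_k)^{\et,\Br}\neq\emptyset$, and Harpaz and Skorobogatov \cite{HS} gave the first surfaces. Colliot-Th\'el\`ene, P\'al and Skorobogatov \cite[\S5]{CTPS} found a conic bundle surface with this property over a real quadratic field; its base is an elliptic curve with one rational point. Berg and Nakahara \cite[Theorem 1.1]{BN} showed that the base can have positive rank, using one curve over $\Q(\sqrt5)$. Both conic bundle constructions depend on having two real places, and we know of no earlier example over $\Q$ or over a totally imaginary field. Our main result applies to every number field.

\begin{thm}\label{thm:main}
Let $E$ be an elliptic curve over a number field $k$. Assume that either
\begin{enumerate}
\item[(i)] $E$ is the base change of an elliptic curve over $\Q$ with positive rank over $\Q$, or
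\item[(ii)] the rank of $E(k)$ is greater than $[k:\Q]$.
\end{enumerate}
Then there is a Ch\^atelet conic bundle $X\to E$ with $X(k)=\emptyset$ and $X(\A_k)^{\et,\Br}\neq\emptyset$.
\end{thm}

Ch\^atelet conic bundles are defined in \S\ref{sec:setup}. There is no hypothesis on torsion, isogenies, complex multiplication or Galois images.

For $k=\Q$ the theorem is optimal if Tate--Shafarevich groups are finite: \emph{an elliptic curve over $\Q$ is then the base of such a conic bundle exactly when its rank is positive.} Indeed, if $E(\Q)$ and the Tate--Shafarevich group are finite, a point of $X(\A_\Q)^{\Br}$ lies over a single point of $E(\Q)$ at all finite places \cite[\S6.2]{Sko}. That fiber is a conic with points at all places but at most one, so it has a rational point (cf.\ \cite[\S6]{CTPS}).

The construction can be made explicit. Let $\psi_j$ denote the $j$th division polynomial.

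\begin{thm}\label{thm:example}
Let $E/\Q$ be the curve $y^2+y=x^3-x$. The conic bundle $X\to E$ given by
\[u_0^2-16433\,u_1^2=(\psi_{24}/\psi_8)(x)\,u_2^2\]
has $X(\Q)=\emptyset$ and $X(\A_\Q)^{\et,\Br}\neq\emptyset$.
\end{thm}

Here is the idea. Consider a conic bundle that degenerates over the points of order $m$, and let $p\nmid m$ be a prime. At a good place, if the fiber over $pR$ is soluble then so is the fiber over $R$. We choose the bad places so that repeated division by $p$ of a rational point with soluble fiber contradicts Hilbert reciprocity, shortly before division becomes impossible. A point of the profinite completion of $E(k)$ can be divisible by $p$ forever, and a suitable such point survives on every \'etale cover.

Division of the index is combined with quadratic reciprocity in \cite{D+} to study when $a^n+1$ is a sum of two squares, and a related argument for elliptic divisibility sequences appears in \cite{BLMN}. Our reduction from arbitrary torsors to covers of $E$ follows \cite{CTPS}.

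\subsection*{The image of the rational points}
Berg and Nakahara \cite[Theorems 1.2 and 3.5]{BN} considered Ch\^atelet conic bundles over $\Q$ with a nonsplit fiber over a rational point. Under conditions on the mod $\ell$ representations of $E$ for all $\ell$, they proved that $\phi(X(\Q))$ contains no coset of a finite index subgroup. Bhakta, Loughran, Rydin Myerson and Nakahara \cite{BLMN} proved the stronger conclusion of density zero along the multiples of one point of $E(\Q)$, under other conditions. For the question about cosets, only the prime $2$ matters.

\begin{thm}\label{thm:coset}
Let $E$ have positive rank over a number field $k$. Let $\phi\colon X\to E$ be a conic bundle whose fiber over some point of $E(k)$ is a pair of lines conjugate over $k(\sqrt a)$. If $E(k)[2]=0$ and $\sqrt a\notin k(E[2])$, then $\phi(X(k))$ contains no coset of a finite index subgroup of $E(k)$.
\end{thm}

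Some condition at $2$ is needed, by \cite[\S3]{BN} and \cite[Example 1.3]{BLMN}.

In \S\ref{sec:insuff} we prove Theorems \ref{thm:main} and \ref{thm:example}, assuming a proposition on the existence of auxiliary places. Theorem \ref{thm:coset} is proved in \S\ref{sec:dist}. The auxiliary places are constructed in \S\ref{sec:places}.

\section{Insufficiency of the \'etale Brauer--Manin obstruction}\label{sec:insuff}

Recall that an adelic point lies in $X(\A_k)^{\et,\Br}$ if, for every torsor $Y\to X$ under a finite $k$-group, it lifts to the Brauer--Manin set of some twist of $Y$.

\subsection{Notation and Galois representations}\label{sec:setup}
Fix an integral short Weierstrass equation for $E$, defined over $\Z$ in case (i). Let $O$ be the origin and $z=-x/y$. A conic bundle has smooth projective total space and reduced fibers. Following \cite{BN}, a \emph{Ch\^atelet conic bundle} is the pullback under $x\colon E\to\mathbb P^1$ of a conic bundle $u_0^2-au_1^2=f(x)u_2^2$, where $f$ is separable of even degree and does not vanish at a branch point of $x$.

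The Hilbert symbol is $(\ ,\ )_v\in\{\pm1\}$. At a place of good reduction, $\bar Q$ is the reduction of $Q$ and $E_1(k_v)$ is the kernel of reduction. In a profinite abelian group, a superscript $(\ell)$ denotes the pro-$\ell$ component. An element $\xi$ of $\widehat{E(k)}=\prod_\ell E(k)\otimes\Z_\ell$ has an image $\xi_v\in E(k_v)$ for each finite place $v$.

Let $\oo=\End_k(E)$ and $\oo_\ell=\oo\otimes\Z_\ell$. Let $k'/\Q$ be a finite Galois extension containing $k$ over which all endomorphisms of $E$ are defined. Let $A/k'$ be the product of the conjugates of $E$ under the embeddings $k\to k'$, and put $k_\infty=k'(A_\tors)$. Write $\Gamma_F$ for the absolute Galois group of a field $F$. Let $G_\ell$ be $(\End(E_{\bar k})\otimes\Z_\ell)^\times$ if $E_{\bar k}$ has complex multiplication, and $\GL_2(\Z_\ell)$ otherwise. We use three known results.

\begin{enumerate}
\item[(G1)] The action on $E_\tors$ maps $\Gamma_{k'}$ onto an open subgroup of $\prod_\ell G_\ell$ \cite[\S\S4.4--4.5]{Ser}.
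\item[(G2)] There is an integer $c\geq1$ such that, for every $u\in\hat\Z^\times$, some element of $\Gamma_{k'}$ acts on $A_\tors$ as $u^c$ (Serre; see \cite[Th\'eor\`eme 3]{Win}).
\item[(G3)] If $P_1,\dots,P_s\in E(k)$ are linearly independent over $\oo$, then the image of the Kummer map
\[\Gamma_{k'(E_\tors)}\to E[M]^s,\qquad\sigma\mapsto\bigl(\sigma(P_i/M)-P_i/M\bigr)_i,\]
has index bounded independently of $M$ (\cite{Rib}, \cite[Theorem 1]{Ber}).
\end{enumerate}

Fix a maximal $\oo$-independent family $P_1,\dots,P_s$ in $E(k)$, and put $P=P_1$. In case (i) we take $P\in E(\Q)$.

\begin{lem}\label{lem:galois}
There is $c_0>\max(3,c+1)$ with the following properties.
\begin{enumerate}
\item The image of $\Gamma_{k'}$ in $\prod_\ell G_\ell$ contains $\prod_{\ell>c_0}G_\ell$.
\item For $\ell>c_0$, the ring $\oo_\ell$ is a product of discrete valuation rings, and $P_1,\dots,P_s$ is an $\oo_\ell$-basis of $E(k)\otimes\Z_\ell$.
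\item If all prime factors of $M$ exceed $c_0$, the Kummer map $\Gamma_{k_\infty}\to E[M]^s$ is onto.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from (G1), and (2) from the Mordell--Weil theorem. By (G3), part (3) holds with $k'(E_\tors)$ in place of $k_\infty$. Let $\rho$ act on $A_\tors$ as $u^c$, where $u$ is a primitive root modulo each prime dividing $M$. For $\sigma\in\Gamma_{k'(E_\tors)}$, the commutator $\rho\sigma\rho^{-1}\sigma^{-1}$ lies in $\Gamma_{k_\infty}$, and its Kummer image is $u^c-1$ times that of $\sigma$. Since $u^c-1$ is a unit modulo $M$, (3) follows.
\end{proof}

For $\ell>c_0$, call an element of $E(k)\otimes\Z_\ell$ \emph{primitive} if its coordinates in this basis generate the unit ideal of $\oo_\ell$.

Fix distinct primes $m,p>c_0$, both congruent to $-1$ modulo $\#E(k)_\tors$ and, in the case of complex multiplication, modulo the discriminant of $\End(E_{\bar k})$. In that case they are inert. So $\oo_p$ is a discrete valuation ring with uniformizer $p$, and $G_m$ acts transitively on
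\[T:=E[m]\setminus\{O\}.\]
Put
\[e=2^s,\qquad n=mp^e,\qquad K=k'(E[n]).\]
Let $S_0$ be a finite set of places of $k$ containing the archimedean places, the places dividing $2mp$ or the discriminant of $E$, and the places above primes ramified in $K/\Q$. We take $S_0$ large enough that $\calO_{k,S_0}$ is principal. Let $\calU$ be the group of elements of $K$ that are units at all places not above $S_0$.

We write $\psi_m'$ for the derivative of $\psi_m$ with respect to the invariant differential, and set $\psi_m(O):=m$. The group scheme $E[n]$ is \'etale outside $S_0$. Hence $\psi_m'(\tau)\in\calU$ for $\tau\in T$, and $\psi_m(\tau)\in\calU$ for $\tau\in E[n]\setminus T$.

\begin{lem}\label{lem:local}
Let $v\notin S_0$ and $Q\in E(k_v)\setminus T$.
\begin{enumerate}
\item If $\bar Q=O$, then $\psi_m(Q)\in m\,k_v^{\times2}$.
\item If $m\bar Q\neq O$, then $\psi_m(Q)$ is a unit with residue $\psi_m(\bar Q)$.
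\item If $\bar Q$ has order $m$, then $Q=\tau+Q_1$ with $\tau\in T(k_v)$ and $Q_1\in E_1(k_v)$, and $\psi_m(Q)\in\psi_m'(\tau)z(Q_1)\,k_v^{\times2}$. Moreover $z(jQ_1)\in jz(Q_1)\,k_v^{\times2}$ for every integer $j$ prime to $v$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomial $\psi_m$ is integral with leading term $mx^{(m^2-1)/2}$, and its reduction vanishes exactly at the points of order $m$. This gives (1) and (2). In (3), $\tau$ exists by Hensel's lemma. Both $\psi_m(\tau+Q_1)$ and $z(jQ_1)$ are integral power series in $z(Q_1)$ without constant term, and their linear coefficients are the units $\psi_m'(\tau)$ and $j$. Finally, a unit with residue $1$ is a square.
\end{proof}

\subsection{Auxiliary places}
Let $\calL$ be the finite set of kernels of $\oo$-linear maps $E(k)\to E[p^e]$. For each $\Lambda\in\calL$, fix an $\oo$-linear map
\[\kappa_\Lambda\colon E(k)\to E[n]=E[m]\oplus E[p^e]\]
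whose second component has kernel $\Lambda$ and whose first component sends $P$ to a point $\tau_\Lambda\in T$. For $v\notin S_0$, let $\Lambda_v$ be the kernel of $E(k)\to E(k_v)^{(p)}=E(\F_v)^{(p)}$. The following is proved in \S\ref{sec:places}.

\begin{prop}\label{prop:places}
There exist a real number $B$, an element $a\in k^\times$, and disjoint nonempty finite sets $W_\Lambda$ $(\Lambda\in\calL)$ of finite places of $k$ with the properties below. Here $W=\bigcup W_\Lambda$; the set $V$ consists of all places with the same residue characteristic as some place of $W$; and $S$ consists of the archimedean places and the places above primes $\leq B$.
\begin{enumerate}
\item $S_0\subseteq S$. The residue characteristics of the places of $W$ are distinct, exceed $B$, and split completely in $k$.
\item For $w\in W$, every prime factor of $\#E(\F_w)$ is at most $B$.
\item Each $w\in W_\Lambda$ comes with a $k$-embedding $K\to k_w$ under which $Q^{(m)}+Q^{(p)}=\kappa_\Lambda(Q)$ in $E(k_w)$ for all $Q\in E(k)$. In particular $\Lambda_w=\Lambda$.
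\item $\Lambda_v\in\calL$ for all $v\in V$.
\item The extension $k(\sqrt a)/k$ is split at $S$ and ramified exactly at $W$.
\item $\prod_{w\in W_\Lambda}(a,u)_w=1$ for all $u\in\calU$ and all $\Lambda\in\calL$.
\end{enumerate}
\end{prop}

Fix such data. For $Q\in E(k_v)\setminus T$, put
\[\eps_v(Q)=(a,\psi_m(Q))_v.\]
This equals $1$ for $v\in S$. For $v\notin S\cup W$ it depends only on the parity of $v(\psi_m(Q))$, so it equals $1$ unless $\bar Q$ has order $m$.

Let $x_1,\dots,x_s\colon E(k)\to\oo_p$ be the coordinates in the basis $P_1,\dots,P_s$. Let $\calL_0\subseteq\calL$ consist of the $2s$ distinct subgroups
\[\Lambda_{i,j}=\{Q\in E(k):x_i(Q)\in p^j\oo_p\},\qquad1\leq i\leq s,\quad j\in\{e,\ e-2^{i-1}\}.\]

\begin{lem}\label{lem:tree}
If $Q\in E(k)\setminus pE(k)$, then for some $0\leq h\leq e$ the point $p^hQ$ lies in an odd number of members of $\calL_0$.
\end{lem}

\begin{proof}
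Let $\nu_i=\ord_px_i(Q)$. Then $\min\nu_i=0$, and $p^hQ\in\Lambda_{i,j}$ if and only if $h\geq j-\nu_i$. Form a graph with vertex set $\Z$ by joining $e-\nu_i$ to $e-2^{i-1}-\nu_i$ for each $i$ with $\nu_i<\infty$. The lengths of the edges are distinct powers of $2$, so there is no cycle, and their sum is at most $e-1$. The component of the vertex $e$ is therefore a tree with at least one edge, contained in $[1,e]$. Let $h$ be a leaf of this tree. Exactly one member of $\calL_0$ contains $p^hQ$ but not $p^{h-1}Q$, so $h$ or $h-1$ has the required property.
\end{proof}

\subsection{A profinite point}
The next proposition is the only step that uses (i) or (ii).

\begin{prop}\label{prop:xi}
There is $\xi\in\widehat{E(k)}$ with the following properties, where $Z$ is the set of primes $\ell$ with $\xi^{(\ell)}=0$.
\begin{enumerate}
\item $Z$ contains all primes $\leq B$ other than $m$, and no prime below $W$. We have $\xi^{(m)}=P$, and $\xi^{(\ell)}$ is primitive for every $\ell\notin Z$.
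\item If $v\notin S\cup V$ and $\bar\xi_v$ has order $m$, then $\xi_v\in T$.
\item If $v\notin S$ lies above a prime of $Z$, then $\xi_v\in T$.
\item The point $\xi_v$ has infinite order for $v\in V$, and for $\Lambda\in\calL$ we have
\[\prod_{v\in V,\ \Lambda_v=\Lambda}\eps_v(\xi_v)=-1\quad\Longleftrightarrow\quad\Lambda\in\calL_0.\]
\end{enumerate}
\end{prop}

\begin{proof}
Put $\xi^{(\ell)}=0$ for $\ell\leq B$ with $\ell\neq m$. Put $\xi^{(\ell)}=P$ for $\ell=m$ and for $\ell$ below $W$. Call the remaining primes \emph{free}.

In case (i), let $Z$ be the smallest set of primes that contains the primes $\leq B$ other than $m$ and is closed under this rule: a free prime $\ell$ belongs to $Z$ whenever the order of $P$ modulo $\ell$ is $m$ times a product of primes in $Z$. By minimality, a free prime belongs to $Z$ only if it satisfies the condition in the rule. For free $\ell$, put $\xi^{(\ell)}=0$ if $\ell\in Z$ and $\xi^{(\ell)}=P$ otherwise. If $v$ lies above a free prime $\ell$, the order of $\bar\xi_v$ is the prime-to-$Z$ part of the order of $P$ modulo $\ell$. So it equals $m$ exactly when $\ell\in Z$. When $\ell\in Z$, the point $\xi_v$ has no pro-$\ell$ component, so it has the same order as its reduction. This proves (1)--(3).

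In case (ii), let $\ell$ be free and put $F=\oo\otimes\Q$. The logarithms at the places above $\ell$ define an $\oo_\ell$-linear map $E(k)\otimes\Z_\ell\to k\otimes\Q_\ell$. The target is free over $F\otimes\Q_\ell$ of rank $[k:\Q]/[F:\Q]<s$. Since $\oo_\ell$ is a product of discrete valuation rings, the kernel contains a primitive element, which we take as $\xi^{(\ell)}$. Then $\xi_v$ is torsion for all $v\mid\ell$. As $v$ is odd and unramified over $\Q$, the group $E_1(k_v)$ is torsion free, so $\xi_v$ has the same order as its reduction. This proves (1) and (2), and (3) is vacuous.

It remains to arrange (4). For $v\in V$ above $q$, the pro-$q$ component of $\xi_v$ is that of $P$, so it has infinite order. Let $w\in W_\Lambda$ lie above $q$. By Proposition \ref{prop:places}(2),(3),
\begin{equation}\label{eq:xiw}
\xi_w\in\tau_\Lambda+E_1(k_w).
\end{equation}
Multiply $\xi^{(q)}$ by an integer that is a quadratic nonresidue modulo $q$. This changes the order of no $\xi_v$ or $\bar\xi_v$, so it preserves (1)--(3), and it preserves \eqref{eq:xiw}. By Lemma \ref{lem:local}(3), it changes the sign of $\eps_w(\xi_w)$. For $w'\in W\setminus\{w\}$ it does not change $\xi_{w'}$, since $E(k_{w'})^{(q)}=0$. For $v\in V\setminus W$ it does not change the parity of $v(\psi_m(\xi_v))$, by Lemma \ref{lem:local}. So the products in (4) can be adjusted one at a time.
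\end{proof}

\subsection{The conic bundle}
Since $\#\calL_0$ is even, $\prod_{v\in V}\eps_v(\xi_v)=1$. By class field theory there is $b\in k^\times$ with
\begin{equation}\label{eq:b}
(a,b)_v=\eps_v(\xi_v)\quad\text{for }v\in V,\qquad(a,b)_v=1\quad\text{for }v\notin V.
\end{equation}
Let $N$ be the product of $p^e$, of $\#E(k)_\tors$, and of the prime-to-$m$ parts of the $\#E(\F_w)$ for $w\in W$. All prime factors of $N$ lie in $Z$. Let $X_0\to E$ be the Ch\^atelet conic bundle
\[u_0^2-au_1^2=b\,\psi_m(x)\,u_2^2,\]
and let $X\to E$ be its pullback under $[N]$. We have $\psi_m\circ[N]=\psi_{mN}/\psi_N^{m^2}$, and $m$ is odd. So $X$ is the Ch\^atelet conic bundle
\[u_0^2-au_1^2=b\,(\psi_{mN}/\psi_N)(x)\,u_2^2.\]
Theorem \ref{thm:main} follows from the next two propositions.

\begin{prop}\label{prop:empty}
We have $X(k)=\emptyset$.
\end{prop}

\begin{proof}
Otherwise the fiber of $X_0$ over some $Q\in NE(k)$ has a rational point. As $T(k)=\emptyset$, this means that
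\begin{equation}\label{eq:soluble}
\eps_v(Q)=(a,b)_v\quad\text{for all }v.
\end{equation}
If $Q=O$, then for every $\Lambda\in\calL$ we get
\[\prod_{v\in V,\ \Lambda_v=\Lambda}(a,b)_v=\prod_{w\in W_\Lambda}(a,m)_w=1,\]
contrary to Proposition \ref{prop:xi}(4). So $Q$ has infinite order, and $Q=p^jQ_0$ with $j\geq e$ and $Q_0\in E(k)\setminus pE(k)$. By Lemma \ref{lem:tree} we can write $Q=p^iR$, where $i\geq0$ and $R\in E(k)$ lies in an odd number of members of $\calL_0$. We compute the symbols $\eps_v(R)$.

First let $v\notin S\cup W$. If $R\notin\Lambda_v$, the order of $\bar R$ is divisible by $p$, so $\eps_v(R)=1$. If $R\in\Lambda_v$, then $\bar R$ and $\bar Q$ have the same order, and Lemma \ref{lem:local} gives $\eps_v(R)=\eps_v(Q)$.

Next let $w\in W_\Lambda$. By the choice of $N$, the order of $\bar Q$ is a power of $m$. So the order of $\bar R$ involves only $m$ and $p$, and $R\in\tau+E_1(k_w)$ with $\tau=\kappa_\Lambda(R)$. Lemma \ref{lem:local} gives the following relations modulo $k_w^{\times2}$:
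\[
\begin{aligned}
\psi_m(R)&\equiv\psi_m(\tau)&&\text{if }\tau\notin E[m],\\
\psi_m(Q)/\psi_m(R)&\equiv1&&\text{if }\tau=O,\\
\psi_m(Q)/\psi_m(R)&\equiv p^i\psi_m'(p^i\tau)/\psi_m'(\tau)&&\text{if }\tau\in T.
\end{aligned}
\]
The first case occurs exactly when $R\notin\Lambda$. Each right side is an element of $\calU$ that does not depend on $w\in W_\Lambda$. By Proposition \ref{prop:places}(6), the product $\prod_{w\in W_\Lambda}\eps_w(R)$ equals $1$ if $R\notin\Lambda$, and equals $\prod_{w\in W_\Lambda}\eps_w(Q)$ if $R\in\Lambda$.

Together with \eqref{eq:b}, \eqref{eq:soluble} and Proposition \ref{prop:xi}(4), these computations give
\[\prod_v\eps_v(R)=\prod_{v\in V,\ R\in\Lambda_v}(a,b)_v=(-1)^{\#\{\Lambda\in\calL_0\,:\,R\in\Lambda\}}=-1.\]
This contradicts Hilbert reciprocity.
\end{proof}

\begin{prop}\label{prop:etale}
We have $X(\A_k)^{\et,\Br}\neq\emptyset$.
\end{prop}

\begin{proof}
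For $d$ a product of primes in $Z$, let $\xi/d$ be the unique element of $\widehat{E(k)}$ that has zero components at $Z$ and satisfies $d(\xi/d)=\xi$.

\emph{Step 1: the adelic point.} For each finite $v$, the fiber of $X_0$ over $\xi_v$ has a $k_v$-point. For $v\in S$ this holds because $a\in k_v^{\times2}$, and for $v\in V$ it holds by \eqref{eq:b}. For the other $v$, Proposition \ref{prop:xi}(2) leaves two cases. Either $\eps_v(\xi_v)=1=(a,b)_v$, or $\xi_v\in T$ and the singular point of the fiber is a $k_v$-point. So we can choose $y_v\in X(k_v)$ above $(\xi/N)_v$. For archimedean $v$, choose $y_v$ above $O$. We show that $(y_v)\in X(\A_k)^{\et,\Br}$.

\emph{Step 2: reduction to covers of $E$.} Let $Y\to X$ be a torsor under a finite $k$-group of order $M$. By \cite[Proposition 2.3]{CTPS}, it is the pullback of a torsor $E'\to E$. Write $M=M_0M_1$, where $M_0$ is a product of primes in $Z$ and $M_1$ has no prime factor in $Z$. All prime factors of $M_1$ exceed $c_0$. Put $N_0=NM_0$ and $\zeta=\xi/N_0$, and write
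\[\zeta=R_0+M_1\theta,\qquad R_0\in E(k),\quad\theta\in\widehat{E(k)}.\]
Define $\mu\colon E\to E$ by $\mu(R)=R_0+M_1R$. Let $X'\to E$ be the pullback of $X$ under $\lambda=[M_0]\circ\mu$, which is also the pullback of $X_0$ under $[N_0]\circ\mu$.

The map $\lambda$ induces multiplication by $M$ on the geometric fundamental group. So $\lambda^*E'$ is geometrically trivial, and it becomes trivial after twisting by its fiber over $O$. Hence $X'\to X$ factors through a twist of $Y$.

For archimedean $v$, choose $\theta_v\in E(k_v)$ with $\mu(\theta_v)=O$; this is possible because $M_1$ is odd. For every $v$, the pair $y_v'=(y_v,\theta_v)$ is then a $k_v$-point of $X'$. It suffices to prove that $(y_v')$ is orthogonal to $\Br X'$.

The point $(\theta_v)$ is orthogonal to $\Br E$. To see this, take $R\in E(k)$ close to $\theta$ in $\widehat{E(k)}$. Then $R$ is close to $\theta_v$ at any given finite set of finite places. Also $\mu(R)\in2E(k)$, because $\zeta^{(2)}=0$. Since $M_1$ is odd, $R$ and $\theta_v$ lie in the same connected component of $E(k_v)$ for archimedean $v$. Orthogonality now follows from continuity and reciprocity.

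\emph{Step 3: the Brauer group of $X'$.} The singular fibers of $X'$ lie over $\mu^{-1}(T+E[N_0])$. By Lemma \ref{lem:galois}(1) and the transitivity of $G_m$ on $T$, the $\Gamma_k$-orbits in $T+E[N_0]$ are the sets $T+C$, where $C$ runs over the $\Gamma_k$-orbits in $E[N_0]$. The point $R_0$ is primitive at each prime dividing $M_1$. By Lemma \ref{lem:galois}(3), $\Gamma_{k_\infty}$ therefore acts transitively on the fiber of $\mu$ over each torsion point. So each $\mu^{-1}(T+C)$ is a single closed point.

The sum of the points of $T+C$ is $m^2-1$ times a point of $E(k)_\tors$, so it is zero by the choice of $m$. Hence there is $g_C\in k(E)$ with
\[\operatorname{div}g_C=(T+C)-d_C\,(O),\qquad d_C=(m^2-1)\,\#C.\]
Normalize it by $(z^{d_C}g_C)(O)=1$, and set $g_C(O):=1$. As $d_C$ is even, the quaternion class $(a,g_C)$ is unramified outside $T+C$.

Every $\alpha\in\Br X'$ is the pullback of some $\beta\in\Br k(E)$ whose residue at each closed point is either zero or the residue of the class of the generic conic \cite[proof of Proposition 2.2]{CTPS}. The class of the conic pulls back to zero. After adding it to $\beta$ if necessary, we may assume that $\beta$ is unramified at $\mu^{-1}(T)$. Then $\beta$ is a sum of an element of $\Br E$ and of classes $\mu^*(a,g_C)$ with $C\neq\{O\}$.

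These last classes vanish over $k_v$ for $v\in S$. For $v\notin S$ they are unramified at $\theta_v$, because $\zeta_v$ has zero components at the primes dividing $N_0$ and so does not lie in $T+C$. By Step 2, it remains to prove that
\begin{equation}\label{eq:goal}
\prod_{v\notin S}(a,g_C(\zeta_v))_v=1\qquad\text{for }C\neq\{O\}.
\end{equation}

\emph{Step 4: proof of \eqref{eq:goal}.} Let $v\notin S_0$, and extend the valuation to $\bar k_v$. For distinct points $Q,Q'$, put $i_v(Q,Q')=v(z(Q-Q'))$ if $\bar Q=\bar Q'$, and $i_v(Q,Q')=0$ otherwise. No point of $T+C$ reduces to $O$. The normalization of $g_C$ then shows that its divisor on the smooth model has no vertical component. Thus, for $Q$ outside the support of $\operatorname{div}g_C$,
\begin{equation}\label{eq:val}
v(g_C(Q))=\sum_{t\in T+C}i_v(Q,t)-d_C\,i_v(Q,O).
\end{equation}
For $\tau\in T$, a point $\tau'+t$ with $\tau'\in T$ and $t\in C$ can have the same reduction as $\tau$ only if $\tau'=\tau$. So
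\[v(g_C(\tau))=r_v:=\sum_{t\in C}i_v(O,t).\]
The number $r_v$ does not depend on $\tau$. It is an integer, since $g_C(\tau)\in K$ and $K/k$ is unramified at $v$. It is zero unless $v\mid N_0$. Choose $\gamma\in k^\times$ with $v(\gamma)=r_v$ for all $v\notin S_0$. Then
\[g_C(\tau)/\gamma\in\calU\qquad\text{for all }\tau\in T.\]

We claim that $(a,g_C(\zeta_v))_v=(a,\gamma)_v$ for $v\notin S\cup W$. If $v\mid N_0$, then $\xi_v\in T$ by Proposition \ref{prop:xi}(3). Hence $\zeta_v\in T$, and $v(g_C(\zeta_v))=v(\gamma)$. If $v\nmid N_0$, then every point of $T+C$ reduces to a point whose order has a factor in common with $N_0$, while the order of $\bar\zeta_v$ is prime to $N_0$. So $v(g_C(\zeta_v))$ is even by \eqref{eq:val}, and $v(\gamma)=0$. This proves the claim.

Finally let $w\in W_\Lambda$, and let $\tau\in T$ satisfy $N_0\tau=\tau_\Lambda$. By \eqref{eq:xiw}, $\zeta_w$ and $\tau$ have the same reduction. Since $w\nmid N_0$, the function $g_C$ is regular and invertible at that point of the model. So $g_C(\zeta_w)\in g_C(\tau)k_w^{\times2}$. Proposition \ref{prop:places}(6), applied to $g_C(\tau)/\gamma$, gives
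\[\prod_{w\in W_\Lambda}(a,g_C(\zeta_w))_w=\prod_{w\in W_\Lambda}(a,\gamma)_w.\]
The left side of \eqref{eq:goal} is therefore $\prod_v(a,\gamma)_v=1$.
\end{proof}

\subsection{An example over \texorpdfstring{$\Q$}{Q}}
For the curve of Theorem \ref{thm:example}, the argument works with $m=3$, $p=2$, $b=1$, $N=8$ and a single ramified prime.

\begin{proof}[Proof of Theorem \ref{thm:example}]
The group $E(\Q)$ is generated by $P=(0,0)$, and $\psi_3=3x^4-6x^2+3x-1$. The number $q=16433$ is a prime congruent to $1$ modulo $8$, and $3$ and $29$ are nonresidues modulo $q$. From $x(4P)=2$ and $x(8P)=21/25$ we get
\[\psi_3(4P)=29,\qquad\psi_3(8P)=-29q/5^8.\]
So $P$ has order $24$ modulo $q$. It has order $7$ modulo $3$, and order $9$ modulo $7$.

Put $\eps_\ell(R)=(q,\psi_3(R))_\ell$. This is $1$ for $\ell=2,\infty$. It is also $1$ at the only bad prime $37$, where every point reduces into the smooth locus, a group of order $38$. We have $\eps_3(R)=-1$ exactly when $R$ reduces to $O$ modulo $3$. At all other primes Lemma \ref{lem:local} holds. It follows that $\eps_\ell(R)=-1$ implies $\eps_\ell(2R)=-1$, for every $\ell\neq q$.

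A rational point of $X$ gives $Q=jP$ with $8\mid j$ and $\eps_\ell(Q)=1$ for all $\ell$. If $3\mid j$, then $\eps_q(Q)=(q,3)_q=-1$. So $3\nmid j$, and $Q=2^iR$ with $R=j'P$ and $j'\equiv\pm4\pmod{24}$. Then $\eps_q(R)=(q,29)_q=-1$, while $\eps_\ell(R)=1$ for all $\ell\neq q$. This is impossible, so $X(\Q)=\emptyset$.

Let $Z$ be the smallest set of primes that contains $2$ and contains every $\ell\notin\{3,37,q\}$ for which the order of $P$ modulo $\ell$ is $3$ times a product of primes in $Z$. Then $7\notin Z$. Put $\xi^{(\ell)}=0$ for $\ell\in Z$ and $\xi^{(\ell)}=P$ otherwise, and multiply $\xi^{(q)}$ by a unit so that $\eps_q(\xi_q)=1$. Modulo $3$ the point $\xi_3$ has order $7$, so $\eps_3(\xi_3)=1$. Steps 1 and 2 of the last proof now apply.

For Step 3, the adelic Galois image contains the kernel of the sign character $\SL_2(\hat\Z)\to\SL_2(\F_2)\to\{\pm1\}$ \cite[\S5.5]{Ser}. So it is transitive on the points of each given order. It also contains $-1$, so its first cohomology with values in $E[\ell]$ vanishes for odd $\ell$. The Kummer map of $P$ over $\Q(E_\tors)$ is thus nonzero modulo each odd $\ell$, and hence onto $E[M_1]$ for odd $M_1$. It follows that Step 3 holds with the $g_C$ replaced by the functions $h_d=(\psi_3\circ[d])/\psi_3$ for $d\mid N_0$.

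On $T$ we have $h_d=\pm d$. So $h_d(\zeta_\ell)\in\pm d\,\Q_\ell^{\times2}$ for $\ell=q$ and for odd $\ell\in Z$. At the other odd primes, $h_d(\zeta_\ell)$ has even valuation and $d$ is a unit. As $(q,-1)_\ell=1$ for all $\ell$, the product replacing \eqref{eq:goal} is $\prod_\ell(q,d)_\ell=1$.
\end{proof}

\section{Distribution of rational points}\label{sec:dist}

The proof in \cite{BN} looks for inert primes at which $\#E(\F_v)$ is prime to a given integer. It is enough to control the order of one point, and odd primes never prevent this. In this section we keep only (G2), (G3) and the general notation of \S\ref{sec:setup}.

\begin{lem}\label{lem:order}
Suppose that $E(k)[2]=0$ and $\sqrt a\notin k(E[2])$. Let $R\in E(k)$ have infinite order, and let $M\geq2$. Then there are infinitely many places $v$, inert in $k(\sqrt a)$, at which the order of $\bar R$ is prime to $M$.
\end{lem}

\begin{proof}
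Some $\sigma\in\Gamma_k$ moves $\sqrt a$ and acts on $E[2]$ with order $3$. Then $\sigma-1$ is invertible on $E[2^i]$, so $\sigma$ fixes a point of $[2^i]^{-1}R$ for every $i$. Replace $\sigma$ by its pro-$2$ component in the procyclic group that it generates. It still moves $\sqrt a$ and fixes these points. It now also fixes a point of $[j]^{-1}R$ for every odd $j$, since this set has odd cardinality. By compactness, $\sigma$ fixes a sequence $(R_i)$ with $R_0=R$ and $MR_{i+1}=R_i$.

For $\rho\in\Gamma_k$, put $\delta(\rho)=(\rho R_i-R_i)_i\in\prod_{\ell\mid M}T_\ell E$. By (G2), some $\rho_0$ acts on this module as $u=(1+M)^c$. Then $\delta(\rho_0^j)=\frac{u^j-1}{u-1}\delta(\rho_0)$ tends to $0$ as $j$ runs through the powers of $M$. By (G3), $\delta(\Gamma_{k'(E_\tors)})$ is open. Multiplying a suitable $\rho_0^j$ by an element of $\Gamma_{k'(E_\tors)}$, we obtain an element $\rho$ that fixes every $R_i$ and acts as the scalar $u^j$.

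For a suitable integer $h$, the element $\sigma'=\sigma\rho^{2h}$ has no eigenvalue $1$ on $T_\ell E$ for any $\ell\mid M$. So its fixed points in $E[M^\infty]$ are killed by some $M^i$. By Chebotarev's theorem, infinitely many good places $v\nmid M$ have $\sigma'$ as a Frobenius element on $k(\sqrt a,E[M^{i+1}],R_i)$. Such a place is inert in $k(\sqrt a)$, the group $E(\F_v)[M^\infty]$ is killed by $M^i$, and $\bar R\in M^iE(\F_v)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coset}]
Let the given fiber lie over $P_0\in E(k)$, and let $t$ be a local parameter at $P_0$. The class of the generic conic is $(a,t)+\beta$ with $\beta$ unramified at $P_0$. By spreading out, the following holds for almost all $v$: if $Q\in E(k_v)\setminus\{P_0\}$ has the same reduction as $P_0$, then $\beta(Q)=0$ and $v(t(Q))=v(z(Q-P_0))$. If $v$ is inert and this valuation is odd, the fiber over $Q$ has no $k_v$-point.

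Consider a coset $Q_0+ME(k)$ with $M\geq2$. We may choose $Q_0$ so that $R=Q_0-P_0$ has infinite order. Take $v$ as in Lemma \ref{lem:order}, of large residue characteristic $q$, and let $d$ be the order of $\bar R$. For nonzero multiples $j$ of $d$, the formal group gives
\[v(z(jR))=v(z(dR))+\ord_q(j/d).\]
Since $dq$ is prime to $M$, we can choose $j\equiv1\pmod M$ so that this number is odd. Then $P_0+jR$ lies in $Q_0+ME(k)$ but not in $\phi(X(k))$.
\end{proof}

\section{Reductions of points on elliptic curves}\label{sec:places}

We return to the notation of \S\ref{sec:insuff} and prove Proposition \ref{prop:places}. The reductions are prescribed by means of homotheties and Kummer theory, as in the work of Khare and Prasad \cite{KP} and Perucca \cite{Per}. We then show that the available places outnumber the linear conditions imposed on $a$.

Let $L/\Q$ be a finite Galois extension containing $K$, over which the points of $A[n^2]$ and the points $P_i/n$ are defined. Put $\delta=1/[L:\Q]$.

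\begin{lem}\label{lem:cheb}
For each $\Lambda\in\calL$ there is a set of primes $q$, of natural density at least $\delta$, with the following property. The prime $q$ splits completely in $k$, we have $\Lambda_v\in\calL$ for all $v\mid q$, and some $w\mid q$ satisfies Proposition \ref{prop:places}(3).
\end{lem}

\begin{proof}
The class of $1+n$ in $(\Z/n^2\Z)^\times$ has order $n$, which is prime to $c$. So by (G2) some $\sigma\in\Gamma_{k'}$ acts on $A[n^2]$ as $1+n$. It fixes $K$. By Lemma \ref{lem:galois}(3), after multiplying $\sigma$ by an element of $\Gamma_{k_\infty}$ we may assume that $\sigma(P_i/n)-P_i/n=\kappa_\Lambda(P_i)$ for all $i$.

Take the large primes $q$ for which $\sigma|_L$ is the Frobenius element at some prime of $L$ above $q$. They have density at least $\delta$. Such a prime of $L$ gives an embedding $K\to\Q_q$, and so a place $w$ of $k$. As $k'/\Q$ is Galois, $q$ splits completely in $k$. Each $E(k_v)$ with $v\mid q$ is then the group of $\Q_q$-points of a factor of $A$. The fixed points of $\sigma$ in $A[n^2]$ form $A[n]$. So $E(k_v)^{(m)}\oplus E(k_v)^{(p)}$ is the full $n$-torsion subgroup, and in particular $\Lambda_v\in\calL$.

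In $E(k_w)$, write $P_i=t+nQ$, where $t=P_i^{(m)}+P_i^{(p)}\in E[n]$ and $Q\in E(k_w)$. Choose $t'\in E[n^2]$ with $nt'=t$. Then
\[\kappa_\Lambda(P_i)=\sigma(t'+Q)-(t'+Q)=nt'=t.\]
The $P_i$ generate $E(k)/nE(k)$ over $\oo$, so Proposition \ref{prop:places}(3) follows by linearity.
\end{proof}

\begin{lem}\label{lem:sieve}
For every $D>c_0$ there is $D'>D$ such that the primes $\mathfrak q$ of $k'$ for which $\#E(\F_{\mathfrak q})$ has no prime factor in $(D,D']$ have density less than $\delta/2$.
\end{lem}

\begin{proof}
Let $f_\ell$ be the proportion of elements of $G_\ell$ with eigenvalue $1$ modulo $\ell$. By Lemma \ref{lem:galois}(1) and Chebotarev's theorem, the density is $\prod_{D<\ell\leq D'}(1-f_\ell)$. Without complex multiplication,
\[f_\ell=\frac{\ell^2-2}{(\ell-1)(\ell^2-1)}\geq\frac1\ell.\]
With complex multiplication, $f_\ell\geq1/(\ell-1)$ for the primes $\ell$ that split in the endomorphism ring. In both cases $\sum f_\ell$ diverges.
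\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:places}]
Let $d=[k:\Q]$. Fix $D>c_0$ with
\begin{equation}\label{eq:D}
\frac\delta2-\frac2D>\frac{2d\,\#\calL}D,
\end{equation}
and take $D'$ as in Lemma \ref{lem:sieve}. Let $H$ be large and put $B=2H/D$, so that $S_0\subseteq S$ and $B\geq D'$. Write $\pi$ for the prime counting function.

Let $q\leq H$ and $w\mid q$ be as in Lemma \ref{lem:cheb}. Then $\#E(\F_w)\leq2H$. If this number has a prime factor in $(D,D']$, all its prime factors are at most $B$. Also $\pi(B)=(2/D+o(1))\pi(H)$. So for each $\Lambda$, Lemmas \ref{lem:cheb} and \ref{lem:sieve} provide at least
\[(\delta/2-2/D+o(1))\,\pi(H)\]
primes $q\in(B,H]$, each with a place $w$, for which (2)--(4) hold.

Let $\calU'\subset K^\times$ be the group generated by $\calU$ and $\calO_{k,S}^\times$. By the unit theorem,
\[h:=\dim_{\F_2}\calU'/\calU'^2\leq d\,\pi(B)+O(1)=(2d/D+o(1))\,\pi(H).\]
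By \eqref{eq:D}, for large $H$ we can select $h+1$ of these places for each $\Lambda$, with all the residue characteristics distinct. Through its embedding $K\to k_w$, each selected place defines a quadratic residue character $u\mapsto\bigl(\frac uw\bigr)$ of $\calU'/\calU'^2$. Any $h+1$ such characters are linearly dependent. So for each $\Lambda$ there is a nonempty set $W_\Lambda$ of the places selected for $\Lambda$ such that
\begin{equation}\label{eq:relation}
\prod_{w\in W_\Lambda}\Bigl(\frac uw\Bigr)=1\qquad\text{for all }u\in\calU'.
\end{equation}
These sets satisfy (1)--(4).

As $\calO_{k,S}$ is principal, the id\`ele class group of $k$ is
\[\Bigl(\prod_{v\in S}k_v^\times\times\prod_{v\notin S}\calO_v^\times\Bigr)\Big/\calO_{k,S}^\times.\]
By \eqref{eq:relation}, the map $(u_v)\mapsto\prod_{w\in W}\bigl(\frac{u_w}w\bigr)$ is a character of this group. Let $k(\sqrt a)$ be the corresponding quadratic extension. It is split at $S$ and ramified exactly at $W$, which is (5). For a unit $u$ at $w\in W$ we have $(a,u)_w=\bigl(\frac uw\bigr)$, so \eqref{eq:relation} gives (6).
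\end{proof}

\begin{remark}
One would like Theorem \ref{thm:main} for every elliptic curve of positive rank over every number field. We have not proved this. All steps other than Proposition \ref{prop:xi} hold in that generality. The difficulty is a prime $\ell$ such that $\bar\xi_v$ has order $m$ at some, but not all, of the places $v\mid\ell$. Hypothesis (i) excludes such primes, and hypothesis (ii) makes them harmless.
\end{remark}

\end{document}
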